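\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}

\title[Inhomogeneous $\Omega$-results]{Inhomogeneous $\Omega$-results for zeta and $L$-functions: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest known values of $\zeta(1/2+it)$, those of Bondarenko and Seip, come from a positivity argument. That argument is unavailable on inhomogeneous arithmetic progressions, on prescribed dyadic intervals, and for $L$-functions with oscillating coefficients. We prove that values of the same size occur in all three settings, unless $\zeta(s)$ is frequently much larger than conjectured. In particular, a weak form of the Farmer--Gonek--Hughes \emph{upper} bound for $\zeta(s)$ alone implies the Bondarenko--Seip \emph{lower} bound for every Dirichlet $L$-function on every vertical progression. The proof constructs a well-spaced long resonator by an entropy argument.
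\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
This paper is concerned with lower bounds of size $\exp(cB(T))$ on the critical line, where
\[
B(T):=\sqrt{\frac{\log T\log\log\log T}{\log\log T}}.
\]
We show that such bounds hold in great generality as soon as a single, conjecturally impossible, behaviour of the Riemann zeta function is excluded.

Fix $0<a<1/2$ and $0<\kappa<1$, and put
\[
V(T):=\sqrt{\log T}\,\exp\big((\log\log T)^a\big).
\]
We call $T$ \emph{exceptional} if
\[
\operatorname{meas}\big\{t\in[0,T]:|\zeta(\half+it)|>e^{V(T)}\big\}>T^{1-\kappa}.
\]
Farmer, Gonek and Hughes \cite{FGH} conjecture that
\begin{equation}\label{fgh}
\max_{0\le t\le T}\log|\zeta(\half+it)|\sim\sqrt{\half\log T\log\log T},
\end{equation}
so the above set should be empty for all large $T$. We ask only for an arbitrarily small power saving in its measure.

Our first result treats arbitrary vertical progressions. The letter $\ell$ always denotes an integer, and the character modulo $1$ gives $\zeta(s)$.

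\begin{thm}\label{thm:AP}
There is $c=c(a,\kappa)>0$ with the following property. Let a Dirichlet character $\chi$ and $\alpha>0$ be fixed. Then for every sufficiently large non-exceptional $T$ and every $\beta\in[0,\alpha)$,
\[
\max_{T\le\ell\le2T}\big|L\big(\half+i(\alpha\ell+\beta),\chi\big)\big|\ge\exp(cB(T)).
\]
\end{thm}

On intervals we can allow any degree. A Dirichlet series $F(s)=\sum b(n)n^{-s}$, $s=\sigma+it$, will be called \emph{admissible} if there are constants $C,D\ge1$ and $0<\eta<1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $b(n)$ is multiplicative and $b(n)\ll n^C$;
\item $F(s)$ continues analytically to $\sigma\ge1/2$, apart from a possible pole at $s=1$, and $F(s)\ll|t|^C$ there for $|t|\ge1$;
\item for a set of primes $p$ of positive lower relative density, we have $|b(p)|\ge\eta$ and the Euler factor at $p$ is $\prod_{j\le D}(1-\alpha_j(p)p^{-s})^{-1}$ with $|\alpha_j(p)|\le1/\eta$.
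\end{enumerate}
Examples are Dirichlet $L$-functions, Dedekind zeta functions and $L$-functions of holomorphic newforms. More generally, so is every member of the Selberg class with a polynomial Euler product and $\sum_{p\le x}|b(p)|^2\gg x/\log x$.

\begin{thm}\label{thm:int}
Let $F$ be admissible and let $C_0\ge1$ be fixed. There is $c=c(a,\kappa,F)>0$ such that for every sufficiently large non-exceptional $T$ and every $0\le X\le T^{C_0}$,
\[
\max_{X\le t\le X+T}|F(\half+it)|\ge\exp(cB(T)).
\]
\end{thm}

The condition on $T$ involves neither $F$, nor $\chi$, nor the progression. We therefore obtain the following unconditional statement.

\begin{thm}\label{thm:dich}
Let $0<a<1/2$. At least one of the following assertions is true.
\begin{enumerate}[label=(\Alph*)]
\item There are arbitrarily large $t$ with
\[
|\zeta(\half+it)|\ge\exp\Big(\sqrt{\log t}\,\exp\big((\log\log t)^a\big)\Big).
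\]
\item There is $c>0$ such that for every Dirichlet character $\chi$, every $\alpha>0$, every $\beta\in[0,\alpha)$ and all sufficiently large $N$,
\[
\max_{N\le\ell\le2N}\big|L\big(\half+i(\alpha\ell+\beta),\chi\big)\big|\ge\exp(cB(N)).
\]
Moreover, for every admissible $F$ and $0<\epsilon\le1$ there is $c'>0$ such that for all sufficiently large $X$,
\[
\max_{X\le t\le X+X^\epsilon}|F(\half+it)|\ge\exp(c'B(X)).
\]
\end{enumerate}
In particular, the upper bound in \eqref{fgh} implies \textup{(B)}.
\end{thm}

\subsection{Background on $\Omega$-results}
In the resonance method one averages an $L$-function against $|R(t)|^2$, where $R$ is a Dirichlet polynomial. With a polynomial of length less than $T$, Soundararajan \cite{Sound} proved that
\begin{equation}\label{sound}
\max_{T\le t\le2T}|\zeta(\half+it)|\ge\exp\left((1+o(1))\sqrt{\frac{\log T}{\log\log T}}\right).
\end{equation}
Only diagonal terms matter in this argument, so the phases of the coefficients and the position of the interval play no role. Aistleitner and Pa\'nkowski \cite{AP} extended it to a large part of the Selberg class. See \cite{Sour} for recent results on joint values of the same size.

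Aistleitner \cite{Ais} introduced resonators with few terms but of much greater length. Bondarenko and Seip \cite{BS1,BS2} used them to pass beyond \eqref{sound}, and the constant was then improved in \cite{BT}.

\begin{thm*}[Bondarenko and Seip; de la Bret\`eche and Tenenbaum]
If $0\le\vartheta<1$, $c<\sqrt{2(1-\vartheta)}$ and $T$ is large, then
\[
\max_{T^\vartheta\le t\le T}|\zeta(\half+it)|\ge\exp(cB(T)).
\]
\end{thm*}

The off-diagonal terms of a long resonator are not estimated in these works. They are discarded because they are non-negative. This requires non-negative coefficients and a weight centred at $t=0$.

The closest predecessor of Theorem \ref{thm:dich} is due to Bondarenko, Darbar, Hagen, Heap and Seip \cite{BDHHS}. They apply positivity to the Dedekind zeta function of the $q$th cyclotomic field. It follows that either the lower bound for $\zeta(s)$ can be improved, or \emph{some} non-principal $L$-function modulo $q$ takes values of Bondarenko--Seip size. See also \cite{DYZ} for growing prime moduli. That argument does not select the character, the interval or the progression.

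\subsection{Discrete $\Omega$-results}
For arbitrary progressions the following was shown in \cite[Theorem 5]{LR}.

\begin{thm*}[Li and Radziwi\l\l]
Given $\alpha>0$ and real $\beta$, there are infinitely many $\ell>0$ with
\[
\big|\zeta\big(\half+i(\alpha\ell+\beta)\big)\big|\ge\exp\left((1+o(1))\sqrt{\frac{\log\ell}{6\log\log\ell}}\right).
\]
\end{thm*}

Minelli and Sourmelidis \cite{MS} reached $\exp(cB(N))$ when $\beta=0$, in the range $\sqrt N\le\ell\le N\log N$. They point out that a shift $\beta\ne0$ destroys the positivity on which their proof rests. This obstacle was the starting point of the present work.

We dispense with positivity in two steps. The main one, Proposition \ref{prop:res}, produces a long resonator whose frequencies are $1/T$ apart. We take a random product of small primes and ask how much uncertainty about one factor remains once the logarithm of the product is known to within $O(1/T)$. If much remains, then $T$ is exceptional. If only a moderate amount remains, unique factorisation forces almost none to remain, and the typical products are then well spaced. In the second step we attach random phases to the primes. This damps the surviving off-diagonal terms, which involve many primes, far more than the diagonal ones.

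The weights on the primes are those of \cite{BS1}. Entropy was used to measure the size of a resonator in \cite{DYZZ}. The principle that a code without short relations has a sharp decoding threshold is due to Tillich and Z\'emor \cite{TZ}, and it is used in \cite{PSW} to pass from list decoding to unique decoding. Comparing posterior laws along a nested family is also familiar from coding theory, see \cite{RP}. We use none of these results directly. Our treatment of rational approximations to $e^{2\pi j/\alpha}$ follows an idea from \cite{LR}.

We do not decide between (A) and (B). Littlewood's bound $\log|\zeta(1/2+it)|\le C\log t/\log\log t$ under the Riemann hypothesis is too weak to exclude exceptional $T$. Thus the lower bound for any single $L$-function remains conditional. It would suffice to have
\[
\int_0^T|\zeta(\half+it)|^{2k}\dd t\le T(\log T)^{O(k^2)}
\]
for the single value $k=\kappa\log T/V(T)$, by Markov's inequality. We have not tried to optimise the constants $c$.

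\subsection{Notations and structure}
Throughout, $T$ is sufficiently large and
\[
K:=\log T,\qquad\lambda:=\log K,\qquad d:=\frac{K}{20\lambda},\qquad\theta:=\frac{1-2a}{10},\qquad U:=\lambda^{1-\theta}.
\]
We write $V=V(T)$, $B=B(T)$ and $\Phi(x):=e^{-x^2/2}$. Note that $V=K^{1/2+o(1)}=o(d)$.

For a positive rational number $x=\prod_pp^{v_p(x)}$ we put $\|x\|:=\sum_p|v_p(x)|$. We say that $x$ is \emph{composed of} a set of primes if $v_p(x)=0$ outside that set. A set of real numbers is \emph{well spaced} if its elements are at least $1/T$ apart. Implied constants may depend on all fixed data, but not on $T$, $X$, $\beta$ or the set $\cP$ below.

In \S\ref{sec:lem} we collect the lemmas and state Proposition \ref{prop:res}. The theorems are proved in \S\S\ref{sec:AP}--\ref{sec:dich} and the proposition in \S\ref{sec:prop}.

\section{Auxiliary lemmas and resonating polynomials}\label{sec:lem}

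The assumption on $T$ enters only through the first lemma.

\begin{lem}[Near coincidences]\label{lem:maj}
Let $T$ be non-exceptional. Let $\{x_i\}$ and $\{y_j\}$ be well-spaced sets with at most $T^{\kappa/10}$ elements each. Let $a_i,b_j\ge0$ satisfy $\sum a_i^2\le1$ and $\sum b_j^2\le1$. Then for $\Delta\ge1$,
\[
\sum_{q\le T^{3/2}}\frac1{\sqrt q}\sum_{|\log q+x_i-y_j|\le\Delta/T}a_ib_j\ll\Delta e^V.
\]
\end{lem}
\begin{proof}
By translating the $x_i$ we reduce to $\Delta=1$. Let $\Psi(t):=T^{-1}\max(0,1-|t|/T)$. The transform
\[
\int\Psi(t)e^{-itx}\dd t=\left(\frac{\sin(Tx/2)}{Tx/2}\right)^2
\]
is non-negative, exceeds $1/2$ for $|x|\le1/T$, and is at most $\min(1,4(Tx)^{-2})$. Put
\[
S_0(t):=\sum_{q\le T^{3/2}}q^{-1/2-it},\qquad S_1(t):=\sum a_ie^{-itx_i},\qquad S_2(t):=\sum b_je^{ity_j}.
\]
The sum in the lemma is at most $2\int\Psi|S_0S_1S_2|$. The spacing gives $\int\Psi|S_1|^2\ll1$ and $\int\Psi|S_2|^2\ll1$, and we have $|S_1S_2|\le T^{\kappa/10}$. By \cite[Theorem 4.11]{Tit},
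\[
S_0(t)=\zeta(\half+it)+O\big(T^{3/4}/(1+|t|)\big),\qquad|t|\le T.
\]
On the set where $|\zeta(1/2+it)|>e^V$ we use the Cauchy--Schwarz inequality and the mean square of $\zeta(s)$ \cite[Theorem 7.3]{Tit}. Altogether,
\[
\int\Psi|S_0S_1S_2|\ll e^V+T^{\kappa/10-1}\Big(T^{3/4}K+\big(T^{1-\kappa}\cdot TK\big)^{1/2}\Big)\ll e^V.\qedhere
\]
\end{proof}

\begin{lem}[No short relations]\label{lem:girth}
If $u\ne v$ are positive integers, then $|\log(u/v)|\ge1/\max(u,v)$. If $x\ne y$ are positive rationals composed of primes up to $K^2$ and $\|x\|,\|y\|\le d$, then their numerators and denominators are at most $T^{1/10}$, and $|\log(x/y)|\ge T^{-1/5}$.
\end{lem}
\begin{proof}
The first claim follows from the mean value theorem, and the others from $K^{2d}=T^{1/10}$.
\end{proof}

\begin{lem}[Random phases]\label{lem:phase}
There is a random homomorphism $g$ from the positive rationals to the unit circle such that $\EE g(x)=2^{-\|x\|}$ for all $x$.
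\end{lem}
\begin{proof}
Take the $g(p)$ independent, with the Poisson kernel $\sum_{v\in\mathbb Z}2^{-|v|}z^v$ as density with respect to Haar measure on $|z|=1$.
\end{proof}

\begin{lem}\label{lem:KL}
If $\pi$ and $\pi'$ are probability measures on a finite set, then for every subset $\mathcal V$,
\[
\pi'(\mathcal V)\le2\pi(\mathcal V)+2\sum_p\pi(p)\log\frac{\pi(p)}{\pi'(p)}.
\]
\end{lem}
\begin{proof}
Since $-\log x\ge2(1-\sqrt x)$, the last sum is at least $\sum_p(\sqrt{\pi(p)}-\sqrt{\pi'(p)})^2$. Now use $\pi'\le2\pi+2(\sqrt\pi-\sqrt{\pi'})^2$ at each point of $\mathcal V$.
\end{proof}

The next proposition supplies the resonators.

\begin{prop}[Well-spaced long resonators]\label{prop:res}
Let $0<\delta\le1$ and $A\ge1$ be fixed, and put
\[
c:=\frac1{2A}\sqrt{\frac{\kappa\delta}{3000}},\qquad h:=\lfloor cB\rfloor.
\]
Let $T$ be large and non-exceptional, and let $\cP$ be a set of primes in $[Ke^U,K^2]$ with
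\begin{equation}\label{pool}
\sum_{p\in\cP}\frac1{p\log(p/K)}\ge\delta\,\frac{\log\lambda}{\lambda}.
\end{equation}
Then there are sets $\cM_1,\cM_2$ of positive integers composed of $\cP$, and functions $r_i:\cM_i\to[0,\infty)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $i=1,2$, the set $\log\cM_i$ is well spaced, $\#\cM_i\le T^{\kappa/10}$ and $\sum r_i(m)^2\le1$.
\item For all $m,n\in\cM_1\cup\cM_2$ we have $|\log(n/m)|\le K^{2/3}$.
\item If $m\in\cM_1$ divides $n\in\cM_2$, then $\|n/m\|=h$.
\item We have
\[
\sum_{\substack{m\in\cM_1,\ mq\in\cM_2\\q\text{ square-free}}}\frac{r_1(m)r_2(mq)}{\sqrt q}\ge A^h.
\]
\end{enumerate}
\end{prop}

By the prime number theorem, the sum in \eqref{pool} over all primes in $[Ke^U,K^2]$ is $(\theta+o(1))\log\lambda/\lambda$. Removing $O(K)$ primes changes it by $O(e^{-U})$. A set of primes of positive lower relative density has $\gg x/\log x$ elements in $[x,C'x]$, for some constant $C'$ and all large $x$. Hence its intersection with $[Ke^U,K^2]$ satisfies \eqref{pool} for some fixed $\delta>0$.

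Given a completely multiplicative $f$ with $|f(p)|=1$ on $\cP$, we define the random resonating polynomials
\begin{equation}\label{res}
R_i(t):=\sum_{m\in\cM_i}r_i(m)f(m)g(m)m^{-it},\qquad i=1,2,
\end{equation}
with $g$ as in Lemma \ref{lem:phase}. By (i),
\begin{equation}\label{l1}
|R_1(t)R_2(t)|\le\sum_{m,n}r_1(m)r_2(n)\le T^{\kappa/10}.
\end{equation}
Here and in the next two sections, $m$ runs over $\cM_1$ and $n$ over $\cM_2$.

\section{Proof of Theorem \ref{thm:AP}}\label{sec:AP}

Put $H:=T/K$ and
\[
\langle\varphi\rangle:=\frac1{\sqrt{2\pi}H}\sum_{\ell\in\mathbb Z}\varphi(\alpha\ell+\beta)\,\Phi\Big(\frac{\ell-3T/2}{H}\Big).
\]
Call $x>0$ \emph{resonant} if
\begin{equation}\label{resonant}
|\alpha\log x-2\pi j|\le K^2/T\quad\text{for some }j\in\mathbb Z.
\end{equation}
Poisson summation gives $\langle1\rangle=1+o(1)$ and $|\langle x^{it}\rangle|\le\sum_j\Phi(H(\alpha\log x-2\pi j))$. Thus $|\langle x^{it}\rangle|\le2$ always, and $\langle x^{it}\rangle\ll e^{-K^2/2}$ unless $x$ is resonant.

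We first remove the resonant rationals of small height. Consider the resonant numbers $u/v$ with positive integers $u\le T^{1/10}$ and $v\le T^{3/5}$. They satisfy \eqref{resonant} with $j\ll K$. By Lemma \ref{lem:girth} their logarithms are at least $T^{-7/10}$ apart, so there is at most one for each $j$. For each such $x\ne1$ choose a prime $p$ with $v_p(x)\neq0$. Let $Q$ be the product of the distinct primes chosen. Since there are $O(K)$ of them,
\begin{equation}\label{Qbound}
\prod_{p\mid Q}(1+p^{-1/2})\le e^{O(\sqrt{K/\lambda})}=e^{o(B)},\qquad\prod_{p\mid Q}(1+p^{-1/4})=T^{o(1)}.
\end{equation}
We apply Proposition \ref{prop:res} with $\delta=\theta/2$ and $A=2e^3$ to the primes in $[Ke^U,K^2]$ which do not divide $Q$. In \eqref{res} we take $f=\chi$.

By the standard approximation of Hurwitz zeta functions by their partial sums \cite[Chapter III, \S2]{KV}, there is $C_1=C_1(\alpha,\chi)\ge1$ such that
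\[
L(\half+it,\chi)=\sum_{k\le C_1T}\frac{\chi(k)}{k^{1/2+it}}+O(1),\qquad\alpha T\le t\le3\alpha T.
\]
Define
\[
S(t):=\sum_{v\mid Q}\frac{\mu(v)\chi(v)}{v^{1/2+it}}\sum_{k\le C_1T}\frac{\chi(k)}{k^{1/2+it}},\qquad I:=\langle SR_1\overline{R_2}\rangle.
\]

We bound $I$ from above. By (i) and (ii), each element of $\cM_i$ has a resonant ratio with only $O(K^3)$ elements of $\cM_i$. Hence $\langle|R_i|^2\rangle\ll K^3$. The terms with $\ell\notin[T,2T]$ contribute $\ll T^2e^{-K^2/8}$ to $I$. So, for every realisation of $g$, the Cauchy--Schwarz inequality and \eqref{Qbound} give
\begin{equation}\label{APupper}
|I|\le e^{o(B)}\Big(1+\max_{T\le\ell\le2T}\big|L\big(\half+i(\alpha\ell+\beta),\chi\big)\big|\Big).
\end{equation}

On the other hand, Lemma \ref{lem:phase} yields
\[
\EE I=\sum_{m,n}\sum_{v\mid Q}\sum_{k\le C_1T}\frac{\mu(v)\chi(vkm)\overline{\chi(n)}\,r_1(m)r_2(n)}{2^{\|n/m\|}\sqrt{vk}}\Big\langle\Big(\frac n{mvk}\Big)^{it}\Big\rangle.
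\]
The terms in which $n/(mvk)$ is not resonant contribute $o(1)$. We divide the others into three classes.

Suppose first that $vk>T^{1/2}$. For fixed $m,n,v$ there are $O(K)$ possible $j$ in \eqref{resonant}, and $O(K^2)$ values of $k$ for each. Also $(vk)^{-1/2}\le T^{-1/8}v^{-1/4}$. By \eqref{l1} and \eqref{Qbound}, these terms contribute at most $T^{\kappa/10-1/8+o(1)}=o(1)$.

For $q=vk\le T^{1/2}$, summing $\mu(v)$ leaves exactly those $q$ which are coprime to $Q$. The second class consists of such terms with $\|n/m\|>d$. We apply Lemma \ref{lem:maj} to the points $\log m+2\pi j/\alpha$ and $\log n$, with $\Delta=K^2/\alpha$, for each of the $O(K)$ relevant $j$. This class therefore contributes $\ll2^{-d}K^3e^V=o(1)$.

In the third class $q\le T^{1/2}$, $(q,Q)=1$ and $\|n/m\|\le d$. By Lemma \ref{lem:girth}, the number $x=n/(mq)$ is one of the resonant rationals of small height considered above. But $v_p(x)=0$ for all $p\mid Q$, so $x=1$. Conversely, every solution of $mq=n$ belongs to this class, by (ii) and (iii). Hence (iv) gives
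\[
\EE I=\langle1\rangle\,2^{-h}\sum_{mq=n}\frac{r_1(m)r_2(n)}{\sqrt q}+o(1),\qquad|\EE I|\ge(1+o(1))e^{3h}.
\]
Comparison with \eqref{APupper} proves the theorem.\qed

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}

Let $\cP$ consist of the primes in $[Ke^U,K^2]$ from condition (c). We apply Proposition \ref{prop:res} with $A=2e^3/\eta$, and we take $f(p)=b(p)/|b(p)|$ in \eqref{res}. Put
\[
G(s):=\prod_{p\in\cP}\Big((1+b(p)p^{-s})\prod_{j\le D}(1-\alpha_j(p)p^{-s})\Big),\qquad F^*(s):=F(s)G(s).
\]
Each factor of $G$ is $1+O(1/p)$ for $\sigma\ge1/2$, so $G(s)\ll1$ there. The coefficient $b^*(q)$ of $F^*$ vanishes if $p^2\mid q$ for some $p\in\cP$, and it equals $b(q)$ otherwise.

Let $H:=T/K$, $t_0:=X+T/2$ and, in this section,
\[
\langle\varphi\rangle:=\frac1{\sqrt{2\pi}H}\int_{\mathbb R}\varphi(t)\,\Phi\Big(\frac{t-t_0}H\Big)\dd t,\qquad I:=\big\langle F^*(\half+it)R_1\overline{R_2}\big\rangle.
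\]
Since $\langle x^{it}\rangle=x^{it_0}\Phi(H\log x)$, the spacing in (i) gives $\langle|R_i|^2\rangle\ll K$. By (b) and \eqref{l1}, the range $|t-t_0|>T/2$ contributes $\ll T^{O(1)}e^{-K^2/8}$ to $I$. Thus, for every realisation of $g$,
\begin{equation}\label{intupper}
|I|\ll1+K\max_{X\le t\le X+T}|F(\half+it)|.
\end{equation}

Now let $|\log x|\le K^{2/3}$. We move the integral of
\[
F^*(s)\,x^{s-1/2}\exp\big((s-\half-it_0)^2/(2H^2)\big)
\]
from $\sigma=1/2$ into the half-plane of absolute convergence and integrate term by term. As $t_0\ge T/2$, a pole at $s=1$ contributes $O(e^{-K^2/9})$. We obtain
\[
\big\langle F^*(\half+it)x^{it}\big\rangle=\sum_{q\ge1}\frac{b^*(q)}{\sqrt q}\Big(\frac xq\Big)^{it_0}\Phi\Big(H\log\frac xq\Big)+O(e^{-K^2/9}).
\]
By (a), the terms with $|\log(x/q)|>K^2/T$ can be absorbed into the error. Taking $x=n/m$ and using (ii) and \eqref{l1}, we find that
\[
\EE I=\sum_{|\log(n/(mq))|\le K^2/T}\frac{b^*(q)f(m)\overline{f(n)}\,r_1(m)r_2(n)}{2^{\|n/m\|}\sqrt q}\Big(\frac n{mq}\Big)^{it_0}\Phi\Big(H\log\frac n{mq}\Big)+o(1).
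\]
In this sum $q\le2\exp(K^{2/3})$. Hence, by Lemma \ref{lem:girth}, every term with $mq\ne n$ has $\|n/m\|>d$. For fixed $q$, each $m$ is paired with $O(K^2)$ values of $n$ and conversely. So these terms contribute
\[
\ll2^{-d}K^2\sum_{q\le2\exp(K^{2/3})}q^C=o(1).
\]

If $mq=n$, then $b^*(q)f(m)\overline{f(n)}$ equals $|b(q)|\ge\eta^h$ for square-free $q$, and it vanishes otherwise. By (iii) and (iv),
\[
|\EE I|\ge(\eta A/2)^h-o(1)=e^{3h}-o(1),
\]
and the theorem follows from \eqref{intupper}.\qed

\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

Take $\kappa=1/2$. Suppose that there are arbitrarily large exceptional $T$. Each gives some $t\in[0,T]$ with $|\zeta(1/2+it)|>e^{V(T)}$. These $t$ tend to infinity with $T$, and $V(T)\ge V(t)$, so (A) holds.

Otherwise every large $T$ is non-exceptional. We apply Theorem \ref{thm:AP} with $T=N$, and Theorem \ref{thm:int} with $T=X^\epsilon$ and $C_0=1/\epsilon$. Since $B(X^\epsilon)\sim\sqrt\epsilon\,B(X)$, this gives (B). Finally, (A) contradicts the upper bound in \eqref{fgh}.\qed

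\section{Proof of Proposition \ref{prop:res}}\label{sec:prop}

We use the chain rule and the data processing inequality for the Shannon entropy $\mathbf H$ (see \cite[Chapter 2]{CT}), with natural logarithms.

\subsection*{Random products}
For $p\in\cP$ put $u_p:=\log(p/K)\in[U,\lambda]$, and define
\[
E_1:=\sum_{p\in\cP}\frac1{pu_p},\qquad E_2:=\sum_{p\in\cP}\frac1{pu_p^2},\qquad\nu_1(p):=\frac1{E_1pu_p},\qquad\nu(p):=\frac1{E_2pu_p^2}.
\]
Then $\nu_1$ and $\nu$ are probability measures on $\cP$. We have $U\le E_1/E_2\le\lambda$, and \eqref{pool} gives $E_1\ge\lambda^{-1}$ and $E_2\ge\lambda^{-2}$. With $\rho:=e^{-U/2}$ it follows that
\begin{equation}\label{flat}
\max(\nu(p),\nu_1(p))\le\frac{\lambda^2}p\le\frac\rho K,\qquad\nu_1(p)\le\lambda\nu(p).
\end{equation}
We also set
\[
k_0:=\Big\lfloor\frac{\kappa KE_2}{1000E_1}\Big\rfloor,\qquad\gamma:=\lambda^\theta,\qquad w:=3\lambda^a.
\]
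These satisfy
\begin{equation}\label{params}
k_0\gg K/\lambda,\qquad5k_0\le\gamma d\le K,\qquad U=w^2\gamma^9/9.
\end{equation}

Let $X_1,X_2,\dots$ be independent random primes with law $\nu$, and let $M_k:=X_1\cdots X_k$. If $n$ is an integer composed of $\cP$ with $\|n\|=k$, then
\begin{equation}\label{Pk}
P_k(n):=\PP(M_k=n)=k!\prod_{p\in\cP}\frac{\nu(p)^{v_p(n)}}{v_p(n)!}.
\end{equation}
For $k\le5k_0$, let $\cT_k$ be the set of such $n$ for which $u(n):=\sum_pv_p(n)u_p=\log n-k\lambda$ lies within $K^{3/5}$ of its mean $kE_1/E_2$. Then
\begin{equation}\label{typical}
\PP(M_k\notin\cT_k)\le\exp(-K^{1/6}),\qquad\#\cT_k\le T^{\kappa/40}.
\end{equation}
The first bound follows from Hoeffding's inequality. For the second, note that $u(n)\le\kappa K/100$ on $\cT_k$. Hence
\[
\#\cT_k\le T^{\kappa/50}\sum_{n\in\cT_k}e^{-2u(n)}\le T^{\kappa/50}\prod_{p\in\cP}\Big(1-\frac{K^2}{p^2}\Big)^{-1}=T^{\kappa/50+o(1)}.
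\]

Finally, let $\xi$ be uniform on $[0,2/T]$ and independent of the $X_i$. Put
\[
Z_k:=\log M_k+\xi,\qquad\pi_k(p):=\PP(X_1=p\mid Z_k),\qquad H_k:=\mathbf H(X_1\mid Z_k).
\]
Thus $H_k=-\EE\log\pi_k(X_1)$. Since $Z_{k+1}-Z_k$ is independent of $(X_1,Z_k)$, the sequence $H_k$ is non-decreasing.

\subsection*{Bounds for the entropy}
We claim that
\begin{equation}\label{entropy}
\log k-\log2\le H_k\le\log k+w\qquad(k_0\le k\le4k_0).
\end{equation}
By symmetry, $\PP(X_1=p\mid M_k,\xi)=v_p(M_k)/k$. Jensen's inequality and \eqref{flat} therefore give
\begin{equation}\label{second}
\EE\big(k\pi_k(X_1)\big)=k\,\EE\sum_p\pi_k(p)^2\le\frac1k\,\EE\sum_pv_p(M_k)^2=1+(k-1)\sum_p\nu(p)^2\le2.
\end{equation}
The lower bound in \eqref{entropy} follows by another application of Jensen's inequality.

For the upper bound, let $v:=\lceil V\rceil$ and $k':=k+v\le5k_0$. Denote the density of $Z_k$ by $\phi_k$. For $\mathbf p=(p_1,\dots,p_v)\in\cP^v$ write $\nu(\mathbf p):=\prod_i\nu(p_i)$ and $q:=p_1\cdots p_v$, so that $q\le K^{2v}\le T$. The pair formed by $\mathbf X:=(X_1,\dots,X_v)$ and $Z_{k'}$ has density $\nu(\mathbf p)\phi_k(z-\log q)$. Hence the conditional law of $\mathbf X$ given $Z_{k'}=z$ is
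\[
\Pi(\mathbf p\mid z)=\nu(\mathbf p)\phi_k(z-\log q)/\phi_{k'}(z).
\]
Let $Y:=-\log\Pi(\mathbf X\mid Z_{k'})\ge0$. By the chain rule and monotonicity,
\[
\EE Y=\sum_{i\le v}\mathbf H(X_i\mid X_1,\dots,X_{i-1},Z_{k'})=\sum_{i\le v}H_{k'-i+1}\ge vH_k.
\]
Since $\#\cP^v\le T$, we have $\PP(Y>y)\le Te^{-y}$, and so $\EE Y^2\ll K^2$.

Let $\mathcal A$ be the event that $M_{k'}\in\cT_{k'}$ and $X_{v+1}\cdots X_{k'}\in\cT_k$. By \eqref{typical} and the Cauchy--Schwarz inequality, $\EE(Y1_{\mathcal A})\ge vH_k-1$. Jensen's inequality on $\mathcal A$ now gives
\begin{equation}\label{jensen}
\EE\big(e^{Y/2}1_{\mathcal A}\big)\gg e^{vH_k/2}.
\end{equation}

Let $\psi_k$ be the restriction of $\phi_k$ to $\log\cT_k+[0,2/T]$, extended by zero, and define $\psi_{k'}$ likewise. Then
\[
\EE\big(e^{Y/2}1_{\mathcal A}\big)\le\sum_{\mathbf p}\sqrt{\nu(\mathbf p)}\int\sqrt{\psi_k(z-\log q)\psi_{k'}(z)}\dd z.
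\]
For integers $i,j$ define $a_i,b_j\ge0$ by
\[
a_i^2:=\int_{i/T}^{(i+1)/T}\psi_k,\qquad b_j^2:=\int_{j/T}^{(j+1)/T}\psi_{k'}.
\]
Each of these sequences has at most $3T^{\kappa/40}$ non-zero terms, and its squares sum to at most $1$. By the Cauchy--Schwarz inequality, the integral above is at most the sum of $a_ib_j$ over $|\log q+i/T-j/T|\le1/T$. Moreover $\sqrt{\nu(\mathbf p)}\le\lambda^v/\sqrt q$ by \eqref{flat}, and each $q$ arises from at most $v!$ tuples. Lemma \ref{lem:maj} thus yields
\[
\EE\big(e^{Y/2}1_{\mathcal A}\big)\ll\lambda^vv!\,e^V\le(e\lambda v)^v.
\]
Comparing this with \eqref{jensen}, we get
\[
H_k\le2\log(e\lambda v)+o(1)=\log K+2\lambda^a+O(\log\lambda).
\]
As $k\gg K/\lambda$, this proves \eqref{entropy}.

\subsection*{A small set of candidate primes}
Put
\[
W:=w\gamma^3,\qquad J:=\lfloor k_0/W\rfloor.
\]
Then $J\le d/2$ by \eqref{params}. From \eqref{entropy} we have $H_{4k_0}-H_{2k_0}\le2w$, and the range $[2k_0,4k_0]$ contains at least $W$ consecutive steps of length $J$. So we can fix $k$ and $k_1:=k+J$ in this range with
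\begin{equation}\label{step}
H_{k_1}-H_k\le2\gamma^{-3}.
\end{equation}
Consider the random set
\[
\cU:=\{p\in\cP:k\pi_k(p)\ge e^{-W}\}.
\]
It depends only on $Z_k$, and $\#\cU\le ke^W$.

The variable $-\log(k\pi_k(X_1))$ has mean at most $w$ by \eqref{entropy}. Its negative part has mean at most $2$ by \eqref{second}. Markov's inequality, applied to its positive part, gives
\[
\EE\,\pi_k(\cP\setminus\cU)=\PP(X_1\notin\cU)\le(w+2)/W\le2\gamma^{-3}.
\]
Now $\pi_k$ is also the conditional law of $X_1$ given the pair $(Z_k,Z_{k_1})$. Therefore
\[
\EE\sum_p\pi_k(p)\log\frac{\pi_k(p)}{\pi_{k_1}(p)}=\EE\log\frac{\pi_k(X_1)}{\pi_{k_1}(X_1)}=H_{k_1}-H_k.
\]
By \eqref{step} and Lemma \ref{lem:KL},
\begin{equation}\label{stable}
\EE\,\pi_{k_1}(\cP\setminus\cU)\le8\gamma^{-3}.
\end{equation}

\subsection*{Recovering the product}
Write $M:=M_{k_1}$. Given $\xi$ and all the $X_i$, draw a tuple $(X_1',\dots,X_{k_1}')$ from the conditional law of $(X_1,\dots,X_{k_1})$ given $Z_{k_1}$. Let $M'$ be its product. Almost surely both $\log M$ and $\log M'$ lie in $[Z_{k_1}-2/T,Z_{k_1}]$, so
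\begin{equation}\label{close}
|\log(M/M')|\le2/T.
\end{equation}
We shall prove that
\begin{equation}\label{decode}
\PP(M'\ne M)\ll1/\gamma.
\end{equation}

Factor $M'=M_{\rm in}M_{\rm out}$, where $M_{\rm in}$ is composed of $\cU$ and $M_{\rm out}$ of $\cP\setminus\cU$. Each $X_i'$ has conditional law $\pi_{k_1}$. So \eqref{params} and \eqref{stable} give $\EE\|M_{\rm out}\|\le8d\gamma^{-2}$, and hence
\begin{equation}\label{out}
\PP(\|M_{\rm out}\|>d/2)\le16\gamma^{-2}.
\end{equation}
Let $M^+:=X_{k+1}\cdots X_{k_1}$ and $x:=M^+/M_{\rm out}$. Then \eqref{close} says that
\[
\big|\log x-\log(M_{\rm in}/M_k)\big|\le2/T.
\]

Let $\mathcal X$ be the set of positive rationals $y$, composed of $\cP$ and with $\|y\|\le d$, such that $|\log y-\log(n/M_k)|\le2/T$ for some integer $n$ composed of $\cU$ with $\|n\|\le k_1$. Outside the event in \eqref{out} we have $x\in\mathcal X$. By Lemma \ref{lem:girth}, each $n$ gives at most one $y$. Consequently
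\[
\#\mathcal X\le\binom{\#\cU+k_1}{k_1}\le\big(e(1+e^W)\big)^{k_1}\le\exp(8w\gamma^3k_0).
\]

The set $\mathcal X$ is determined by $\xi,X_1,\dots,X_k$, so it is independent of $M^+$. By \eqref{flat}, a given integer with $j$ prime factors, counted with multiplicity, divides $M^+$ with probability at most $(J\rho/K)^j\le\rho^j$. Consider the event that the numerator of some $y\in\mathcal X$ divides $M^+$ and has at least $J\gamma^{-2}$ prime factors. Its probability is at most
\[
\exp\Big(8w\gamma^3k_0-\frac{UJ}{2\gamma^2}\Big)\le\exp\Big(8w\gamma^3k_0-\frac{w\gamma^4k_0}{36}\Big)\le e^{-k_0},
\]
where we used \eqref{params} and $J\ge k_0/(2w\gamma^3)$.

The numerator of $x$ always divides $M^+$. So, with probability $1-O(\gamma^{-2})$, it has fewer than $J\gamma^{-2}$ prime factors. On the other hand, it is divisible by the product of those $X_i$, $k<i\le k_1$, which do not divide $M'$. It follows that
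\[
\frac1J\sum_{k<i\le k_1}\PP(X_i\nmid M')\ll\gamma^{-2}.
\]
The conditional law of $M'$ depends on $X_1,\dots,X_{k_1}$ and $\xi$ only through $Z_{k_1}$, which is symmetric in the $X_i$. Thus $\PP(X_i\nmid M')$ is the same for all $i\le k_1$, and it is $O(\gamma^{-2})$ for each of them.

Since $M$ and $M'$ both have $k_1$ prime factors,
\[
\half\|M/M'\|=\Big\|\frac M{(M,M')}\Big\|\le\#\{i\le k_1:X_i\nmid M'\}+\#\{i<j\le k_1:X_i=X_j\}.
\]
By \eqref{flat} and \eqref{params}, the right-hand side has mean $\ll k_1(\gamma^{-2}+\rho)\ll d/\gamma$. Hence $\|M/M'\|\le d$ with probability $1-O(1/\gamma)$. In that case \eqref{close} and Lemma \ref{lem:girth} force $M'=M$. This proves \eqref{decode}.

\subsection*{Construction of the resonators}
Let
\[
\cG:=\{n:P_{k_1}(n)>0,\ \PP(M'=n\mid M=n)\ge3/4\}.
\]
By \eqref{decode} we have $\PP(M\in\cG)=1-o(1)$. If $n\ne n'$ lie in $\cG$, then
\[
\frac12\le\PP(M'=n\mid M=n)-\PP(M'=n\mid M=n')\le\frac T2\,|\log(n/n')|.
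\]
Indeed, the middle term is at most the total variation distance between the two conditional laws of $Z_{k_1}$, and these are uniform on intervals of length $2/T$. Thus $\log\cG$ is well spaced.

Let $\mathbf m:=M_{k_0}$, and let $\mathbf q$ be an independent product of $h$ independent primes with law $\nu_1$. Note that $h\le\sqrt K$. We claim that there are positive integers $z_1,z_2$ with
\begin{equation}\label{cofactor}
\PP(\mathbf mz_1\in\cG)=1-o(1),\qquad\PP(\mathbf m\mathbf qz_2\in\cG)=1-o(1).
\end{equation}
The first relation follows by averaging over the value of $M/M_{k_0}$.

For the second, use \eqref{flat} to write $\nu=\lambda^{-1}\nu_1+(1-\lambda^{-1})\nu_2$ with a probability measure $\nu_2$. Generate each $X_i$, $k_0<i\le k_1$, by first choosing one of these two components. The expected number of choices of $\nu_1$ is at least $k_0/\lambda\gg K/\lambda^2$, so with probability $1-o(1)$ there are at least $h$ of them. Condition on such a sequence of choices. The first $h$ primes drawn from $\nu_1$ then form a copy of $\mathbf q$, and this copy, $\mathbf m$ and the remaining factor of $M$ are independent. Averaging over the choices and over the remaining factor gives $z_2$.

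We now define
\begin{align*}
\cM_1&:=\{m\in\cT_{k_0}:mz_1\in\cG\},\\
\cM_2&:=\{mq:m\in\cT_{k_0},\ q\text{ a product of $h$ primes of }\cP,\ mqz_2\in\cG\},
\end{align*}
with $r_1(m):=\sqrt{P_{k_0}(m)}$ and $r_2(n):=\sqrt{P_{k_0+h}(n)}$. Property (i) follows from the spacing of $\log\cG$, from \eqref{typical} and from $K^{2h}=T^{o(1)}$. Property (ii) holds because $2K^{3/5}+2h\lambda\le K^{2/3}$, and (iii) is clear.

It remains to prove (iv). By \eqref{flat}, the probability that $\mathbf q$ is not square-free is at most $h^2\rho/K\le\rho$. Also, the mean of $\sum_{p\mid\mathbf q}v_p(\mathbf m)$ is at most $h\rho$. Together with \eqref{typical} and \eqref{cofactor}, this shows that with probability at least $1/2$ the pair $(\mathbf m,\mathbf q)$ takes a value $(m,q)$ with
\[
m\in\cM_1,\qquad mq\in\cM_2,\qquad q\text{ square-free},\qquad\sum_{p\mid q}v_p(m)\le h.
\]
For such a pair, \eqref{Pk} and the inequality $j+1\le2^j$ give
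\[
\frac{P_{k_0+h}(mq)}{P_{k_0}(m)}=\frac{(k_0+h)!}{k_0!}\prod_{p\mid q}\frac{\nu(p)}{v_p(m)+1}\ge\Big(\frac{k_0}2\Big)^h\prod_{p\mid q}\nu(p).
\]
We have $\sqrt{\nu(p)/p}=\nu_1(p)E_1/\sqrt{E_2}$ and $\PP(\mathbf q=q)=h!\prod_{p\mid q}\nu_1(p)$. Therefore
\[
\frac{r_1(m)r_2(mq)}{\sqrt q}\ge\frac1{h!}\Big(\frac{k_0E_1^2}{2E_2}\Big)^{h/2}\PP(\mathbf m=m,\ \mathbf q=q).
\]
By \eqref{pool} and the definitions of $k_0$ and $h$,
\[
\frac{k_0E_1^2}{2E_2}\ge\frac{\kappa KE_1}{3000}\ge\frac{\kappa\delta B^2}{3000}\ge(2Ah)^2.
\]
Summing over the above pairs, we conclude that the sum in (iv) is at least $\frac12(2A)^h\ge A^h$.\qed

\end{document}
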